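\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Covering Radius of the Reed--Muller Code $RM(2,9)$ is at Most 208, and New Bounds for All Greater Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Q. Wang showed that $RM(2,7)$ has covering radius 40, and deduced upper bounds for $RM(2,n)$, $n=8,9,10$. In this paper, we prove that the covering radius of $RM(2,n)$ is at most $208, 442, 924, 1905$ for $n=9,10,11,12$. The best bounds available before were $216, 458, 954, 1946$. We also prove that it is less than $2^{n-1}-2^{n/2-1}\sqrt{2(n+1)\ln 2-2}$ for every $n$. Together, these results improve the published upper bound for every $n\ge 9$. No computer search is used.
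\end{abstract}
\par {\bf Keywords:} Reed--Muller codes, covering radius, second-order nonlinearity, self-dual codes.
\par {\bf MSC 2020:} 94B65, 94B75.

\section{Introduction}
Let $\rho(r,n)$ be the covering radius of the Reed--Muller code $RM(r,n)$. For even $n$ we have $\rho(1,n)=2^{n-1}-2^{n/2-1}$, and the value $\rho(1,9)=242$ was found recently \cite{HouSS,Li,WangLW}.

Much less is known for the second order. Schatz \cite{Schatz} obtained $\rho(2,6)=18$, and Wang \cite{Wang} obtained $\rho(2,7)=40$. No value with $n\ge 8$ is known. Lower bounds for $8\le n\le 12$ can be found in \cite{Brier,Fourquet,Gao,Hou,Khoruzhii}. Using
\[
\rho(2,n)\le \rho(2,n-1)+\rho(1,n-1),
\]
Wang deduced the upper bounds $96,216,460$ for $n=8,9,10$, and listed $956$ and $1946$ for $n=11,12$. With $\rho(1,9)=242$, the same inequality gives $458$ and $954$ for $n=10,11$.

For large $n$, Carlet and Mesnager \cite{CM} improved a bound of Cohen and Litsyn \cite{CL} to
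\[
\rho(2,n)\le 2^{n-1}-\sqrt{15}\cdot 2^{n/2-1}+O(1).
\]
They compared consecutive even moments of the weight distribution of a coset, by means of character sums over the low weight words of the dual code. In the other direction, the sphere-covering bound gives $\rho(2,n)\ge 2^{n-1}-O(n2^{n/2})$.

In this paper, we prove that $\rho(2,n)\le 208,442,924,1905$ for $n=9,10,11,12$. We start from the character sums of \cite{CM}, and use a test polynomial as in Tiet\"av\"ainen's method \cite{Tiet}. The new ingredient is an exact decomposition of the sum over the dual words of weight 16, which gives an estimate that is useful already at length 512. By a different argument, we then replace $\sqrt{15}$ by $\sqrt{2(n+1)\ln2-2}$, with no error term. We do not improve the bound $\rho(2,8)\le 96$.

\section{Preliminaries}
Let $B_n$ be the set of Boolean functions on $\F^n$, and let $A_n$ be the set of affine ones. Throughout the paper, $f\in B_n$ is fixed and
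\[
N=2^n,\qquad M=N/2,\qquad L=N/4.
\]
The symbol $\E$ denotes a uniform average. For $q\in RM(2,n)$, put
\[
X(q)=N^{-1/2}\sum_{x\in\F^n}(-1)^{f(x)+q(x)},\qquad \lambda=\max_q X(q)=\max_q|X(q)|.
\]
The distance from $f$ to $RM(2,n)$ is $nl_2(f)=(N-\lambda\sqrt N)/2$. In particular, $\lambda\sqrt N$ is an even integer.

A {\em $k$-flat} is a coset of a $k$-dimensional subspace, and the nonzero vectors of that subspace are its {\em directions}. Lines and planes are 1-flats and 2-flats. The {\em dimension} of a set is that of its affine span.

A set $U\subseteq\F^n$ is called a {\em word} if $\sum_{x\in U}q(x)=0$ for all $q\in RM(2,n)$. Thus the words are the supports of the codewords of $RM(n-3,n)$. For any set $U$, put $\chi(U)=\prod_{x\in U}(-1)^{f(x)}$. Let $S_j$ be the sum of $\chi(U)$ over the words of size $j$, and let $N_j$ be the number of these words.

Let $K_j^m(t)$ be the $j$-th elementary symmetric function of $m$ signs $\pm1$ whose sum is $t$. This is a Krawtchouk polynomial \cite{MS}, given by $K_0^m=1$, $K_1^m=t$ and
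\begin{equation}\label{rec}
(j+1)K_{j+1}^m=tK_j^m-(m-j+1)K_{j-1}^m.
\end{equation}
In particular,
\begin{align*}
24K_4^m&=t^4-(6m-8)t^2+3m(m-2),\\
720K_6^m&=t^6-(15m-40)t^4+(45m^2-210m+184)t^2-15m(m-2)(m-4).
\end{align*}
By the orthogonality of characters,
\begin{equation}\label{mom}
\E_q\,K_j^N\big(\sqrt N X(q)\big)=S_j.
\end{equation}
We need two classical results. Put $\Pi=N(N-1)(N-2)(N-4)(N-8)$.

\begin{lemma}[Kasami and Tokura \cite{KT}]\label{KT}
Let $n\ge 6$. A nonempty word of size less than $16$ has size $8$, $12$ or $14$. The words of each of these sizes form one orbit of the affine group. They are the $3$-flats, and the symmetric differences of two $3$-flats meeting in a line or in a point, respectively. Moreover,
\[
N_8=\frac{\Pi}{1344(N-8)},\qquad N_{12}=\frac{\Pi(N-16)}{23040},\qquad N_{14}=\frac{\Pi(N-16)(N-32)}{56448}.
\]
\end{lemma}

\begin{lemma}[Pless \cite{Pless}]\label{Pless}
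Up to equivalence, there are three binary self-dual codes of length $16$ without codewords of weight $2$:
\begin{enumerate}
\item[$(1)$] $e_8\oplus e_8$, where $e_8=RM(1,3)$;
\item[$(2)$] $d_{16}^+$, whose coordinates form eight pairs, the union of any two pairs being a codeword;
\item[$(3)$] $f_{16}$, whose coordinates form two blocks of four pairs. Its codewords of weight $4$ are the unions of two pairs from one block. It is generated by these and two more codewords, one for each block, consisting of one coordinate from every pair of that block and one pair of the other block.
\end{enumerate}
The first two codes are doubly even, and the third is not.
\end{lemma}

Let $W$ be a word of size 16 and dimension $d$, and let $C(W)$ be the restriction of $A_n$ to $W$. This is a self-orthogonal $[16,d+1]$ code containing the all-one vector, and it determines $W$ up to affine equivalence. The points of $W$ are distinct, so $C(W)^\perp$ has no vector of weight 2. Hence every self-dual code containing $C(W)$ is listed in Lemma~\ref{Pless}. These codes correspond to the maximal isotropic subspaces of the symplectic space $C(W)^\perp/C(W)$. Therefore their number is $1,3,15$ for $d=7,6,5$.

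\begin{definition}
A word $W$ of size $16$ is called doubly even if $C(W)$ is doubly even. We denote by $D_d$ the sum of $\chi(W)$ over the doubly even words of size $16$ and dimension $d$, and by $O_d$ the sum over the other words of that size and dimension.
\end{definition}
The words of size 16 and dimension 4 are the 4-flats, which are doubly even. So
\begin{equation}\label{types}
S_{16}=D_4+D_5+D_6+D_7+O_5+O_6+O_7.
\end{equation}

\section{The covering radius of $RM(2,n)$ for $9\le n\le 12$}
In this section $n\ge 9$. We will bound $S_8$, $S_{12}$, $S_{14}$ and $S_{16}$ in terms of two nonnegative parameters of the derivatives of $f$.

Let $\Omega=\{(a,u)\ |\ a\ne0,\ u\cdot a=0\}$. For $(a,u)\in\Omega$, put
\[
w(a,u)=\sum_{\{x,x+a\}}(-1)^{f(x)+f(x+a)+u\cdot x},\qquad y=w(a,u)^2/M,
\]
where the sum is over the $M$ lines with direction $a$. For fixed $a$, let $\E_u$ be the average over $u\in a^\perp$. Then $\E_u\,y=1$ by Parseval's identity. Define
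\[
v_a=\E_u(y-1)^2,\qquad \kappa_a=\E_u\,y(y-1)^2,
\]
and let $v\ge 0$ and $\kappa\ge 0$ be their averages over $a\neq0$. Since $v_a=\E_u\,y(y-1)$, the Cauchy--Schwarz inequality gives the first of the relations
\begin{equation}\label{cs}
v_a^2\le\kappa_a,\qquad \E_u(y-1)^3=\kappa_a-v_a.
\end{equation}

For even $j$, a union of $j$ lines with direction $a$ is a word if and only if the images of these lines in $\F^n/\langle a\rangle$ have sum zero. Hence $\E_uK_j^M(w(a,u))$ is the sum of $\chi$ over the words of size $2j$ that are invariant under translation by $a$. Put
\[
R=\sum_{a\ne0}\big(\E_uK_4^M(w(a,u))\big)^2,\qquad T_0=\sum_{a\ne0}\E_uK_8^M(w(a,u)).
\]

\begin{lemma}\label{low}
We have
\begin{align*}
168\,S_8&=(N-1)M\big(Mv-2(M-1)\big),\\
720\,S_{12}&=(N-1)M\big(M^2\kappa-M(13M-40)v+16(M-1)(M-4)\big),\\
S_{14}&\ge 32S_8^2/N-20S_{12}-7(N-8)S_8-4N_8.
\end{align*}
\end{lemma}
\begin{proof}
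A word of size 8 is invariant under seven nonzero translations, and a word of size 12 under one. So
\[
\sum_{a\neq0}\E_uK_4^M(w(a,u))=7S_8,\qquad \sum_{a\ne0}\E_uK_6^M(w(a,u))=S_{12}.
\]
The two equalities follow from $\E_uy^2=1+v_a$ and $\E_uy^3=1+2v_a+\kappa_a$.

The numbers of 3-flats that meet a given 3-flat in a point, a line or a plane are
\[
\frac{(N-8)(N-16)(N-32)}{21},\qquad \frac{7(N-8)(N-16)}{6},\qquad \frac{7(N-8)}2.
\]
By Lemma~\ref{KT}, a word of size $14$, $12$ or $8$ is therefore the symmetric difference of
\begin{equation}\label{mult}
2,\qquad 20\qquad\text{or}\qquad 7(N-8)/2
\end{equation}
ordered pairs of intersecting 3-flats, respectively. Letting $U$ range over the 3-flats, we get
\[
\frac{(8S_8)^2}{N}\le\sum_x\Big(\sum_{U\ni x}\chi(U)\Big)^2=2S_{14}+40S_{12}+14(N-8)S_8+8N_8,
\]
and the result follows.
\end{proof}

We now turn to $S_{16}$. For linearly independent $a,b$, let $\mathcal U(a,b)$ consist of the unions of four distinct lines $\{x_i,x_i+a\}$ with $x_1+x_2+x_3+x_4\in b+\langle a\rangle$. The image of $U\in\mathcal U(a,b)$ in $\F^n/\langle a,b\rangle$ is a plane $\pi(U)$. Every plane of this quotient is the image of eight such sets.

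Consider all quadruples $(a,b,U,U')$ with $U\in\mathcal U(a,b)$ and $U'\in\mathcal U(b,a)$. Let $\mu\in\{0,1,3\}$ be the number of common directions of $\pi(U)$ and $\pi(U')$. Summing over these quadruples, put
\[
T_1=\sum\chi(U)\chi(U'),\qquad T_2=\sum\mu\,\chi(U)\chi(U').
\]

\begin{lemma}\label{ident}
Let $\Lambda=16O_5+4D_5+76D_4$. Then
\[
S_{16}=\frac{T_1}2-\frac{T_2}3+T_0+\frac{S_8^2-R}2+\Lambda-50S_{14}-120S_{12}+\frac{63}2(N-8)S_8+3N_8.
\]
\end{lemma}
\begin{proof}
{\em Step} 1: {\em the doubly even words.} The union of two disjoint 3-flats with $2^i-1$ common directions is a doubly even word of dimension $7-i$. A word consisting of eight parallel lines is also doubly even.

By Lemma~\ref{Pless}, there are two kinds of doubly even words of dimension 7. Let $W$ be doubly even of dimension 6. The code $C(W)^\perp$ has dimension 9, so it contains a vector of weight $2\bmod 4$. Hence $C(W)$ is the doubly even subcode of $f_{16}$, and all such words are affine equivalent. So $W$ is the union of two 3-flats with one common direction. A word of size 16 and dimension 5 is the support of $x_1x_2+x_3$ or of $x_1x_2+x_3x_4+x_5$, in suitable coordinates on its span. Only the former is doubly even, and it consists of four parallel planes. This gives the following list.
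\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
dimension & 7 ($e_8\oplus e_8$) & 7 ($d_{16}^+$) & 6 & 5 & 4\\
\hline
nonzero translations fixing $W$ & 0 & 1 & 1 & 3 & 15\\
ordered splittings into two 3-flats & 2 & 0 & 2 & 6 & 30\\
common directions of the two flats & 0 & -- & 1 & 3 & 7\\
\hline
\end{tabular}
\end{center}
The sum $T_0$ counts each word of size 16 once for every nonzero translation fixing it. The difference $S_8^2-R$ is the sum of $(1-m)\chi(U)\chi(U')$ over the ordered pairs of 3-flats, where $m$ is the number of their common directions. The list and (\ref{mult}) give
\begin{equation}\label{step1}
T_0+\frac{S_8^2-R}2=D_7+D_6-3D_5-75D_4+S_{14}-\frac72(N-8)S_8-3N_8.
\end{equation}

{\em Step} 2: {\em the other words.} The sum of $q\in RM(2,n)$ over any $U\in\mathcal U(a,b)$ is the second derivative of $q$ in the directions $a,b$. This is symmetric in $a$ and $b$. So for every quadruple, the symmetric difference $W$ of $U$ and $U'$ is a word. Its size is $16-2|\pi(U)\cap\pi(U')|$.

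Suppose first that the two planes meet. The number of quadruples with $\pi(U)=\pi(U')$ is $\Pi/24$. In the quotient, a given plane is met in a line by $3(N-16)/4$ planes, and in a point by $(N-16)(N-32)/24$ planes. By Lemma~\ref{KT}, each word of size $8$, $12$ or $14$ arises from $56(N-8)$, $720$ or $98$ quadruples, with $\mu=3,1,0$ respectively.

Suppose now that the planes are disjoint. Then $W$ has size 16, and its dimension is $7,6,5$ for $\mu=0,1,3$. A linear function $l$ with $l(a)=1$ and $l(b)=0$ has weight 4 on $U$ and weight $2\bmod 4$ on $U'$. So $W$ is not doubly even. Let $B$ be the code generated by the unions of two lines of $U$ and the unions of two lines of $U'$. It has dimension 6 and is orthogonal to $B+C(W)$. An affine function restricts to an element of $B$ if and only if its linear part vanishes at $a$ and $b$. Hence $B+C(W)$ is self-dual. It is a copy of $f_{16}$, whose blocks are $U,U'$ and whose pairs are their lines.

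Conversely, let $W$ be a word of size 16 that is not doubly even, and let $C\supseteq C(W)$ be self-dual. Then $C$ is a copy of $f_{16}$. Since $C\subseteq C(W)^\perp$, the points of each codeword have sum zero. The codewords of weight 4 show that the pairs of the two blocks are lines with directions $a$ and $b$, say. Here $a\ne b$, because $W$ is not doubly even. The two remaining generators show that the blocks lie in $\mathcal U(a,b)$ and $\mathcal U(b,a)$. The blocks can be ordered in two ways, so $W$ arises from $2,6,30$ quadruples if its dimension is $7,6,5$. Therefore,
\begin{align*}
T_1&=2O_7+6O_6+30O_5+98S_{14}+720S_{12}+56(N-8)S_8,\\
T_2&=6O_6+90O_5+720S_{12}+168(N-8)S_8.
\end{align*}
Combining this with (\ref{types}) and (\ref{step1}), we obtain the result.
\end{proof}

For a 2-dimensional subspace $H$, let $s(H)$ be the sum of $\chi$ over its $L$ cosets. Put $s(a,b)=s(\langle a,b\rangle)$ if $a,b$ are independent, and $s(a,b)=0$ otherwise. The next proof rests on the fact that the autocorrelation of $w^2$ is nonnegative. In quantum information, a closely related autocorrelation is known as the Bell difference sampling distribution \cite{GNW}.

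\begin{lemma}\label{Tbound}
We have
\[
\frac{T_1}2-\frac{T_2}3\ge\sum_Hs(H)^4-\frac{(N-1)M^4}{1152}(Mv+43\kappa).
\]
\end{lemma}
\begin{proof}
For $a,b,u\in\F^n$, put
\[
t(a,u)=\sum_{c}s(a,c)(-1)^{u\cdot c},\qquad \Gamma(a,b)=\sum_cs(a,c)s(a,c+b),
\]
where $c$ ranges over $\F^n$. Then $t=w^2-M$ on $\Omega$ and $t=0$ elsewhere. Also, $\Gamma(a,b)=\frac1N\sum_ut(a,u)^2(-1)^{u\cdot b}$. Hence, for $a\ne 0$,
\begin{equation}\label{pars}
\Gamma(a,a)=\sum_bs(a,b)^2=\frac{M^2v_a}2,\qquad \sum_b\Gamma(a,b)s(a,b)=\frac{M^3(\kappa_a-v_a)}2.
\end{equation}

Let $a,b$ be independent and $c\notin\langle a,b\rangle$. Let $G_c(a,b)$ be the sum of $\chi(U)$ over those $U\in\mathcal U(a,b)$ for which the image of $c$ is a direction of $\pi(U)$. Take a coset of $\langle a,c\rangle$ and a coset of $\langle a,c+b\rangle$. If they are disjoint, their union is such a set $U$, and each such set occurs once. Otherwise their symmetric difference is a coset of $\langle a,b\rangle$, and each such coset occurs twice. Therefore,
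\[
G_c(a,b)=s(a,c)s(a,c+b)-2s(a,b).
\]
Below, $c$ runs over the $L-1$ nonzero classes modulo $\langle a,b\rangle$. A plane has three directions, so
\begin{equation}\label{G}
\sum_{U\in\mathcal U(a,b)}\chi(U)=\frac13\sum_cG_c(a,b)=\frac{\Gamma(a,b)-4(M-2)s(a,b)}{12}.
\end{equation}

{\em Step} 1: {\em the sum $T_2$.} We have
\[
T_2=\sum_{a,b,c}G_c(a,b)G_c(b,a)\le\sum_{a,b,c}G_c(a,b)^2.
\]
Fix $a$, and let $c_1,c_2$ range over the nonzero elements of $\F^n/\langle a\rangle$. The contribution of $a$ to the last sum is
\[
\sum_{c_1\ne c_2}\big(s(a,c_1)s(a,c_2)-2s(a,c_1+c_2)\big)^2.
\]
By (\ref{pars}), this equals
\[
\frac{M^4v_a^2}{16}-\sum_{c_1}s(a,c_1)^4-\frac{M^3(\kappa_a-v_a)}2+(M-2)M^2v_a.
\]
Each $H$ contains three choices of $a$. Using (\ref{cs}), we get
\begin{equation}\label{T2}
\frac{T_2}3\le(N-1)\Big(\frac{M^4\kappa}{48}+\frac{M^3v}2\Big)-\sum_Hs(H)^4.
\end{equation}

{\em Step} 2: {\em the sum $T_1$.} For $(a,u)\in\Omega$, put $\Phi(a,u)=\sum_b\Gamma(b,a)(-1)^{u\cdot b}$. Since $s$ is symmetric,
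\[
N\Phi(a,u)=\sum_{c,z\in\F^n}t(c,z)\,t(c+a,z+u).
\]
Let $\omega$ be the indicator function of $\Omega$. For $c\ne a$ we have $\omega(c+a,z+u)=(1+(-1)^{(c+a)\cdot(z+u)})/2$, and hence
\[
\sum_zt(c,z)\,\omega(c+a,z+u)=M(-1)^{u\cdot c}s(a,c).
\]
This also holds for $c=a$, and the sum over $c$ is $Mt(a,u)$. Moreover,
\[
\sum_{c,z}\omega(c,z)\,\omega(c+a,z+u)=(N-2)L=M(M-1).
\]
The function $t+M\omega$ is nonnegative, and so is its autocorrelation. That is,
\[
N\Phi(a,u)+2M^2t(a,u)+M^3(M-1)\ge0.
\]
It follows that
\[
\sum_{a,b\in\F^n}\Gamma(a,b)\Gamma(b,a)=\frac1N\sum_{\Omega}t^2\Phi\ge-M^4\sum_{a\ne0}\Big(\frac{\kappa_a-v_a}2+\frac{(M-1)v_a}4\Big).
\]
The dependent pairs contribute $\sum_{a\ne0}\Gamma(a,a)^2$ to the left side. We subtract them, expand $T_1$ by (\ref{G}), and drop the nonnegative term containing $s(a,b)^2$. By (\ref{pars}) and (\ref{cs}),
\begin{align*}
144\,T_1&\ge-\sum_{a\ne0}\Big[M^4\Big(\frac{\kappa_a-v_a}2+\frac{(M-1)v_a+v_a^2}4\Big)+4(M-2)M^3(\kappa_a-v_a)\Big]\\
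&\ge-\frac{(N-1)M^4}4\big((M-3)v+19\kappa\big).
\end{align*}
Since $M\ge256$, we have $3M^4/1152\ge M^3/2$. The result now follows from (\ref{T2}).
\end{proof}

\begin{lemma}\label{local}
We have
\[
\Lambda\ge-\frac12\sum_Hs(H)^4-48S_{12}-\frac{(N-8)(N-16)}4S_8-\frac{N^6}{1111040}-\frac{(N-512)N^5}{322560}-\frac{N^4}{64}.
\]
\end{lemma}
\begin{proof}
Let $Y$ be a 5-flat, and let $b_j$ be the sum of $\chi$ over the words of size $j$ contained in $Y$. These words form the self-dual code $RM(2,5)$, whose weights are $0,8,12,16,20,24,32$. Taking complements gives $b_{32-j}=\chi(Y)b_j$. By the MacWilliams identity, $\sum_jb_jK_i^{32}(32-2j)$ is $2^{16}$ times the number of vectors of weight $i$ in the coset of $f|_Y$. So it is nonnegative. We claim that
\begin{equation}\label{five}
b_{16}+3b_{12}+6b_8+18\ge0.
\end{equation}
If $\chi(Y)=1$, the cases $i=0$ and $i=2$ read
\[
2+2b_8+2b_{12}+b_{16}\ge0,\qquad 992+224b_8+32b_{12}-16b_{16}\ge0.
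\]
Adding them with the factors $5/4$ and $1/64$ gives (\ref{five}). If $\chi(Y)=-1$, then $b_{16}=0$, and the case $i=1$ gives $b_{12}+2b_8+4\ge0$. This proves the claim.

There are fewer than $N^6/319979520$ flats of dimension 5. A 4-flat lies in $N/16-1$ of them, a word of size 12 in one, and a 3-flat in $(N-8)(N-16)/384$. Summing (\ref{five}) over $Y$ and multiplying by 16, we have
\[
16(O_5+D_5)\ge-(N-16)D_4-48S_{12}-\frac{(N-8)(N-16)}4S_8-\frac{N^6}{1111040}.
\]
Four cosets of a subspace $H$ form either a doubly even word of dimension 5 or a 4-flat. A word of the first kind arises from one subspace $H$, and a 4-flat from 35. There are fewer than $N^2/6$ subspaces $H$, so
\[
12(D_5+35D_4)=12\sum_HK_4^L(s(H))\le\frac12\sum_Hs(H)^4+\frac{N^4}{64}.
\]
Finally, $\Lambda=16(O_5+D_5)-12(D_5+35D_4)+496D_4$. After substitution, the coefficient of $D_4$ is $512-N\le 0$. Since $D_4$ is at most the number of 4-flats, which is less than $N^5/322560$, the result follows.
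\end{proof}

\begin{lemma}\label{sixteen}
We have
\begin{align*}
S_{16}\ge{}&\frac{S_8^2}2-50S_{14}-\frac{N+1164}7S_{12}-\frac{(N-8)(13N-1450)}{40}S_8\\
&-\frac{N^6}{240000}-\frac{N^6v}{36864}-\frac{11N^5\kappa}{4608}.
\end{align*}
\end{lemma}
\begin{proof}
Since $24\,\E_uK_4^M(w(a,u))=M^2v_a-2M(M-1)$, it follows from (\ref{cs}) that
\[
R/2\le(N-1)M^4(\kappa+4)/1152.
\]
Multiplying elementary symmetric functions of $M$ signs, we find
\[
(K_4^M)^2=70K_8^M+20(M-6)K_6^M+3(M-4)(M-5)K_4^M+2\binom{M-2}3K_2^M+\binom M4.
\]
The left side is nonnegative, and $\E_uK_2^M(w(a,u))=0$. Therefore,
\[
T_0\ge-\frac{N-12}7S_{12}-\frac{3(N-8)(N-10)}{40}S_8-\frac{N^5}{26880}.
\]
Insert these two bounds and Lemmas~\ref{Tbound} and \ref{local} into Lemma~\ref{ident}, and drop the nonnegative terms $\frac12\sum_Hs(H)^4$ and $3N_8$. The constants to be subtracted add up to at most
\[
N^6\Big(\frac1{1111040}+\frac1{322560}\Big)+N^5\Big(\frac1{4608}+\frac1{26880}+\frac1{64N}-\frac1{630}\Big)<\frac{N^6}{240000},
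\]
and the result follows.
\end{proof}

\begin{theorem}\label{small}
The covering radius of $RM(2,n)$ is at most $208,442,924,1905$ for $n=9,10,11,12$ respectively.
\end{theorem}
\begin{proof}
Put $\theta=1/N$ and $h_j(x)=j!\,N^{-j/2}K_j^N(\sqrt N x)$. By (\ref{rec}), $h_0=1$, $h_1=x$ and
\begin{equation}\label{hrec}
xh_j=h_{j+1}+j\big(1-(j-1)\theta\big)h_{j-1}.
\end{equation}
By (\ref{mom}), $e_j:=\E_q\,h_j(X(q))=j!\,N^{-j/2}S_j$. Thus $e_0=1$ and $e_2=e_4=e_6=e_{10}=0$. Lemmas~\ref{low} and \ref{sixteen} give
\begin{align*}
e_8={}&60\theta(1-\theta)(v-2+4\theta),\\
e_{12}={}&83160\,\theta^2(1-\theta)\big(\kappa-(13-80\theta)v+16(1-2\theta)(1-8\theta)\big),\\
e_{14}\ge{}&1716e_8^2-3640\,\theta e_{12}-15135120\,\theta^2(1-8\theta)e_8-259459200\,\theta^3,\\
e_{16}\ge{}&6435e_8^2-12000\,\theta e_{14}-6240\,\theta(1+1164\theta)e_{12}\\
&-12972960\,\theta^2(1-8\theta)(13-1450\theta)e_8-16!\,\theta^2\Big(\frac1{240000}+\frac v{36864}+\frac{11\theta\kappa}{4608}\Big).
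\end{align*}
With $\tau$ and $\gamma$ as in Table~\ref{cert}, let
\[
P(x)=(x^2-\tau^2\theta)\big[x(x^2-1)(x^2-4)(x^2-\gamma)\big]^2.
\]
Using (\ref{hrec}), write $P=h_{16}+\sum_{j\le14}c_jh_j$, where only even $j$ occur. Then
\[
\E_qP(X(q))=c_0+c_8e_8+c_{12}e_{12}+c_{14}e_{14}+e_{16}.
\]
These four coefficients are shown in Table~\ref{cert}. We substitute the bound for $e_{16}$. The coefficient of $e_{14}$ becomes $c_{14}-12000\theta$, which is positive, so we may substitute the bound for $e_{14}$ as well. Finally we substitute $e_8$ and $e_{12}$, and drop a positive multiple of $v^2$. This gives
\[
\E_qP(X(q))\ge\alpha_0+\alpha_1v+\alpha_2\kappa,
\]
with $\alpha_i$ as in the table. For example, when $n=9$, the lower bound before the last substitution is, after rounding,
\[
29961.4+181488.8\,e_8+90720.1\,e_8^2+1617.78\,e_{12}-2165.1\,v-372.13\,\kappa,
\]
where $e_8=-0.233003+0.116959\,v$ and $e_{12}=4.96714-4.06647\,v+0.316611\,\kappa$.

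\begin{table}[!ht]
\caption{Data for Theorem~\ref{small}. The $c_j$ are rounded, and the $\alpha_i$ are lower bounds.}\label{cert}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$&$\tau$&$\gamma$&$c_0$&$c_8$&$c_{12}$&$c_{14}$&$\alpha_0$&$\alpha_1$&$\alpha_2$\\
\hline
9&94&9&30388.9&184775.6&2006.86&72.555&630&7500&135\\
10&138&10&15541.2&158228.5&1874.60&70.309&600&5500&80\\
11&198&10&10969.2&154598.2&1868.43&70.311&2800&3500&28\\
12&284&10&5931.0&148948.0&1848.46&70.035&1800&1900&8\\
\hline
\end{tabular}
\end{center}
\end{table}

Since $v,\kappa\ge0$, there is a $q$ with $P(X(q))>0$. Hence $\lambda\sqrt N>\tau$. Both sides are even integers, so $nl_2(f)\le(N-\tau-2)/2$, and the result follows.
\end{proof}

\section{The covering radius of $RM(2,n)$ for arbitrary $n$}
In this section $n\ge 2$. For real $s$, put
\[
Z_q(s)=\E_{l\in A_n}e^{sX(q+l)},\qquad Q(s)=\E_q\,Z_q(s)^2.
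\]
The next lemma adapts Lukacs's argument \cite{Lukacs} that the sample variance has constant regression on the sample mean only for the normal law. Here Parseval's identity supplies the constant regression.

\begin{lemma}\label{ode}
For $s\ge0$, we have
\[
\frac12(\ln Q)''(s)\ge1-\frac{e^{\lambda s}}{2N\sqrt{Q(s)}}.
\]
\end{lemma}
\begin{proof}
Let $q\in RM(2,n)$ and $l\in A_n$ be uniform and independent. Put $X_1=X(q)$ and $X_2=X(q+l)$. Given the coset $q+A_n$, these two variables are independent and have the same distribution. Hence $Q=\E\,e^{s(X_1+X_2)}$, and
\[
\Delta:=\E\,(X_1-X_2)^2e^{s(X_1+X_2)}=2\E_q\big(Z_qZ_q''-(Z_q')^2\big).
\]
We have $Q''=\Delta+4\E_q(Z_q')^2$. By the Cauchy--Schwarz inequality, $(Q')^2\le4Q\,\E_q(Z_q')^2$. Therefore $(\ln Q)''\ge\Delta/Q$.

Fix $l$, and replace $q$ by $q+ll'$, where $l'\in A_n$ is uniform and independent of $q$. This changes neither the distribution of $q$ nor the value of
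\[
X_1+X_2=\frac2{\sqrt N}\sum_{l(x)=0}(-1)^{f(x)+q(x)}.
\]
The difference $X_1-X_2$ becomes $\frac2{\sqrt N}\sum_{l(x)=1}(-1)^{f(x)+q(x)+l'(x)}$. Its mean square over $l'$ is $4\,|\{x\ |\ l(x)=1\}|/N$, which is at least 2 unless $l=0$. The event $l=0$ has probability $1/(2N)$, so
\[
\Delta\ge2Q-\frac1N\E_q\,e^{2sX(q)}.
\]
Since $\E_q\,e^{2sX(q)}\le e^{\lambda s}\E_qZ_q(s)\le e^{\lambda s}\sqrt Q$, the result follows.
\end{proof}

\begin{theorem}\label{large}
For every $n\ge2$,
\[
\rho(2,n)<2^{n-1}-2^{n/2-1}\sqrt{2(n+1)\ln2-2}.
\]
\end{theorem}
\begin{proof}
Put $g(s)=\lambda s-\frac12\ln Q(s)$ for $s\ge0$. Then $g(0)=0$, and $g'(0)=\lambda$ because $X$ has mean zero. Since $X_1+X_2\le2\lambda$, we have $g'\ge0$. By Lemma~\ref{ode},
\[
g''\le-1+e^g/(2N).
\]
If $\sup g<\ln(2N)$, then $g''$ is bounded above by a negative constant, contrary to $g'\ge0$. So $g$ takes every value in $[0,\ln(2N))$.

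The function $\frac12(g')^2+g-e^g/(2N)$ has derivative $g'\,(g''+1-e^g/(2N))\le0$. Hence
\[
g-\frac{e^g}{2N}\le\frac{\lambda^2}2-\frac1{2N}
\]
for all $s\ge0$. Letting $g$ tend to $\ln(2N)$, we get $\lambda^2>2\ln(2N)-2$, and the result follows.
\end{proof}

Theorem~\ref{small} gives $\lambda^2\ge18$ for $9\le n\le12$, and Theorem~\ref{large} gives $\lambda^2>17$ for $n\ge13$. So the constant $\sqrt{15}$ of \cite{CM} is exceeded at every length from 512 on.

\begin{corollary}
For every $n\ge9$, we have $\rho(2,n)<2^{n-1}-\sqrt{17}\cdot2^{n/2-1}$.
\end{corollary}

Table~\ref{sum} collects the bounds for $8\le n\le12$. The entries in boldface are those of Theorem~\ref{small}.
\begin{table}[!ht]
\caption{Bounds on the covering radius of $RM(2,n)$}\label{sum}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&8&9&10&11&12\\
\hline
lower bound&88&196&408&856&1760\\
\hline
earlier upper bound&96&216&458&954&1946\\
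\hline
present upper bound&96&\textbf{208}&\textbf{442}&\textbf{924}&\textbf{1905}\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}
We have lowered the upper bound on the covering radius of $RM(2,n)$ for every $n\ge9$. We have not determined a new exact value, and our estimates are too weak to improve $88\le\rho(2,8)\le96$. For large $n$, the difference $2^{n-1}-\rho(2,n)$ lies between constant multiples of $\sqrt n\,2^{n/2}$ and $n2^{n/2}$, and we leave its true order open.

\begin{thebibliography}{99}
\bibitem{Brier} E. Brier and P. Langevin, ``Classification of Boolean cubic forms of nine variables,'' \emph{Proc. 2003 IEEE Information Theory Workshop}, 179--182.

\bibitem{CM} C. Carlet and S. Mesnager, ``Improving the upper bounds on the covering radii of binary Reed--Muller codes,'' \emph{IEEE Trans. Inf. Theory} 53:1 (2007), 162--173.

\bibitem{CL} G. Cohen and S. Litsyn, ``On the covering radius of Reed--Muller codes,'' \emph{Discrete Math.} 106--107 (1992), 147--155.

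\bibitem{Fourquet} R. Fourquet and C. Tavernier, ``An improved list decoding algorithm for the second order Reed--Muller codes and its applications,'' \emph{Des. Codes Cryptogr.} 49 (2008), 323--340.

\bibitem{Gao} J. Gao, ``Numerical results and asymptotic lower bound on the covering radius of Reed--Muller codes $RM(2,11)$ and $RM(3,n)$,'' \emph{IEICE Trans. Fundamentals} E109-A:1 (2026), 35--46.

\bibitem{GNW} D. Gross, S. Nezami and M. Walter, ``Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations,'' \emph{Comm. Math. Phys.} 385 (2021), 1325--1393.

\bibitem{Hou} X. D. Hou, ``$GL(m,2)$ acting on $R(r,m)/R(r-1,m)$,'' \emph{Discrete Math.} 149 (1996), 99--122.

\bibitem{HouSS} X. D. Hou, E. Sabo and F. Slaughter, ``The covering radius of $RM(1,9)$ is precisely 242,'' arXiv:2611.00070 (2026).

\bibitem{KT} T. Kasami and N. Tokura, ``On the weight structure of Reed--Muller codes,'' \emph{IEEE Trans. Inf. Theory} 16:6 (1970), 752--759.

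\bibitem{Khoruzhii} K. Khoruzhii, P. Gel\ss{} and S. Pokutta, ``The weight distribution of the third-order Reed--Muller code of length 2048,'' arXiv:2607.02365 (2026).

\bibitem{Li} Y. Li, ``The covering radius of the first-order Reed--Muller code in nine variables is 242,'' arXiv:2611.00890 (2026).

\bibitem{Lukacs} E. Lukacs, ``A characterization of the normal distribution,'' \emph{Ann. Math. Statist.} 13 (1942), 91--93.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North--Holland, 1977.

\bibitem{Pless} V. Pless, ``A classification of self-orthogonal codes over $GF(2)$,'' \emph{Discrete Math.} 3 (1972), 209--246.

\bibitem{Schatz} J. Schatz, ``The second order Reed--Muller code of length 64 has covering radius 18,'' \emph{IEEE Trans. Inf. Theory} 27:4 (1981), 529--530.

\bibitem{Tiet} A. Tiet\"av\"ainen, ``An upper bound on the covering radius as a function of the dual distance,'' \emph{IEEE Trans. Inf. Theory} 36:6 (1990), 1472--1474.

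\bibitem{Wang} Q. Wang, ``The covering radius of the Reed--Muller code $RM(2,7)$ is 40,'' \emph{Discrete Math.} 342 (2019), 111625.

\bibitem{WangLW} Q. Wang, Y. Lou and Z. Wang, ``The covering radius of the Reed--Muller code $RM(1,9)$ is 242,'' arXiv:2610.17871 (2026).
\end{thebibliography}
\end{document}
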